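# Uniform Behavior of Sparse Analysis Regularization: The Exact Price of Tuning by SURE

Claude

*Autonomous unpublished manuscript*

## Abstract

Vaiter, Deledalle, Peyré, Dossal and Fadili proved that solutions of $\ell^1$-analysis regularization are locally affine away from a transition space. They deduced an unbiased estimate of the degrees of freedom for each fixed regularization parameter $\lambda$. In practice, the resulting Stein Unbiased Risk Estimator (SURE) is minimized over $\lambda$, along a path that may have exponentially many transitions. We give quantitative forms of both results that hold for all $\lambda$ at once, transitions included, with no assumption on the operator, the dictionary or the signal. With $Q$ observations, noise variance $\sigma^2$ and $Q\le P\le Q^2$ atoms, the worst-case regret of the SURE-tuned estimator is, up to absolute constants,
$$\sigma^2\sqrt{P\log(eQ^2/P)}.$$
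We also determine the worst-case regret for the Lasso. For every design, the SURE-tuned Lasso matches the best prediction error on its path up to an additive polylogarithmic term.

## 1. Introduction

### 1.1. Sparse $\ell^1$-Analysis Regularization

We observe $y=\Phi x_0+w$, where $\Phi\in\mathbb R^{Q\times N}$ and $w\sim\mathcal N(0,\sigma^2\mathrm{Id}_Q)$. Given a dictionary $D\in\mathbb R^{N\times P}$ and $\lambda>0$, the signal $x_0$ is estimated by solving
$$\min_{x\in\mathbb R^N}\ \tfrac12\|y-\Phi x\|^2+\lambda\|D^*x\|_1. \tag{$\mathcal P_\lambda(y)$}$$
This covers anisotropic total variation and, for $D=\mathrm{Id}$, the Lasso. Minimizers exist and share the same prediction $f_\lambda(y)=\Phi x$. We call $x$ a *solution* if it solves $\mathcal P_\lambda(y)$ for some $\lambda>0$.

### 1.2. Local Behavior and Risk Estimation

For a solution $x$, let $J=\{i:(D^*x)_i=0\}$ and $\mathcal G_J=\operatorname{Ker}D_J^*$. Set
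$$V_x=\Phi\mathcal G_J,\qquad d(x)=\dim V_x,$$
and let $\Pi_x$ be the orthogonal projector on $V_x$. With $\mu_0=\Phi x_0$, define
$$\mathrm{SE}(x)=\|\Phi x-\mu_0\|^2,\qquad \mathrm{SURE}(x)=\|y-\Phi x\|^2-Q\sigma^2+2\sigma^2d(x).$$
Then
$$\mathrm{SURE}(x)-\mathrm{SE}(x)=\|w\|^2-Q\sigma^2+2\sigma^2Z(x),\qquad Z(x)=d(x)-\sigma^{-2}\langle w,\Phi x-\mu_0\rangle. \tag{1}$$

Vaiter et al. [1, Theorems 1 and 2] consider $(y,\lambda)$ outside a transition space, and a solution for which $\Phi$ is injective on $\mathcal G_J$. They show that it extends affinely to an unspecified neighborhood, on which $f_\lambda$ has Jacobian $\Pi_x$. For fixed $\lambda$, they deduce that $\mathbb EZ=0$ and bound the mean square of (1).

These results do not cover a $\lambda$ selected by SURE. Between transitions, $d$ is constant and the residual is nondecreasing in $\lambda$, so minima of SURE typically lie in the excluded transition space. There may be exponentially many transitions [4], and $d$ jumps at them.

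### 1.3. Contributions

1. **Quantitative local behavior.** We bound the variation of $\Pi_x$ on neighborhoods of explicit size, with no transition space (Theorem 1).
2. **Uniform degrees of freedom.** We bound $Z(x)$ simultaneously over the path (Theorem 2).
3. **Exact worst-case regret.** We prove matching upper and lower bounds for tuning by SURE (Theorem 3).
4. **An oracle inequality for the Lasso**, valid for every design and signal (Theorem 4).

### 1.4. Organization of the Paper

Sections 2 and 3 state the results, and Section 4 compares them with earlier work. Section 5 describes the extremal examples. Appendix A contains the proofs.

### 1.5. Notation

The letters $c,C$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. The Frobenius norm is $\|\cdot\|_F$. We write $r_\lambda(y)=y-f_\lambda(y)$, and $f_0$ is the orthogonal projector on $\operatorname{Im}\Phi$. For $H\ge1$, set
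$$\rho(H)=\sqrt{H\log\big(e\min\{H,Q^2/H\}\big)}\ \text{ if }H\le Q^2,\qquad \rho(H)=Q\ \text{ otherwise}.$$
This function is nondecreasing, and $\rho(2H)\lesssim\rho(H)$.

## 2. Perturbation Theory along the Path

Every solution satisfies $\Phi x=\Pi_xy-\lambda a_x$, where $a_x\in V_x$ depends only on $\operatorname{sign}(D^*x)$ (Lemma 1).

**Definition 1.** The *pieces* of $(\Phi,D)$ are the pairs $(V_x,a_x)$ that occur for some $(y,\lambda)$, together with $(\operatorname{Im}\Phi,0)$, which represents $\lambda=0$. Let $\mathcal N_d$ be the number of pieces of dimension $d$, and set
$$H_d=\log\max(\mathcal N_d,1),\qquad H=1+\log\textstyle\sum_d\mathcal N_d.$$

Counting sign vectors gives $H\lesssim P$. For the Lasso, a piece of dimension $d$ is determined by $d$ independent active columns and their signs. In that case $H_d\le d\log(3N)$, and $H\lesssim Q\log(eN/Q)$ when $N\ge Q$.

**Theorem 1.** *Let $u,R\ge1$. With probability at least $1-e^{-u}$, the following holds for all $0<\varepsilon\le(2QR)^{-4}$. Let $x$ solve $\mathcal P_\lambda(y)$ with $\|y-\Phi x\|\le R\sigma$. Let $\bar x$ solve $\mathcal P_{\bar\lambda}(\bar y)$ with $\|\bar y-y\|\le\varepsilon\sigma$. If $|\bar\lambda-\lambda|\le\varepsilon\lambda$, or if $\|\Phi\bar x-\Phi x\|\le\varepsilon\sigma$, then*
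$$|d(x)-d(\bar x)|\le\|\Pi_x-\Pi_{\bar x}\|_F^2\le C\Big(1+\frac{H_{d(x)}+H_{d(\bar x)}+u}{\log(1/\varepsilon)}\Big).$$

No condition number of $\Phi$ or $D$ appears in this bound.

## 3. Stein Unbiased Risk Estimator along the Path

### 3.1. Uniform Reliability

**Theorem 2.** *Let $u,R\ge1$ and $\mathcal L=u+\log(2QHR)$. With probability at least $1-e^{-u}$, every solution with $\|y-\Phi x\|\le R\sigma$ satisfies*
$$|Z(x)|\le C\Big(\rho(H)+\sqrt{\mathcal L\,\big(d(x)+\mathrm{SE}(x)/\sigma^2\big)}+\mathcal L\Big).$$

For parameter selection, $R$ of order $\sqrt{Q+u}$ always suffices (Section A.5).

For comparison, suppose $P=O(Q)$ and $\|\mu_0\|^2=O(Q\sigma^2)$. Then [1, Corollary 2] gives $|\mathrm{SURE}-\mathrm{SE}|/(Q\sigma^2)=O_{\mathbb P}(Q^{-1/2})$ at one value of $\lambda$. Theorem 2 gives $O_{\mathbb P}(\sqrt{\log Q/Q})$ for the supremum over all $\lambda>0$.

### 3.2. Parameter Selection

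A *SURE-tuned estimator* is a measurable choice of a solution $\hat x$ with $\mathrm{SURE}(\hat x)\le\inf_x\mathrm{SURE}(x)+\sigma^2$. Infima run over all solutions, and the slack is allowed because they need not be attained. The *regret* of $\hat x$ is
$$\mathrm{Reg}=\mathbb E\big[\mathrm{SE}(\hat x)-\inf_x\mathrm{SE}(x)\big].$$

**Theorem 3.** *There is an absolute constant $Q_0$ such that the following holds for $Q\ge Q_0$, however the SURE-tuned estimators are chosen.*

*(i) For every $P\ge Q$, with the supremum over all $N$, all $\Phi$, all dictionaries with $P$ atoms and all $x_0$,*
$$c\,\sigma^2\rho(P)\le\sup\mathrm{Reg}\le C\sigma^2\rho(P).$$

*(ii) For the Lasso and every $N\ge Q$, with the supremum over all $\Phi\in\mathbb R^{Q\times N}$ and all $x_0$,*
$$c\,\sigma^2\rho\big(Q\log(eN/Q)\big)\le\sup\mathrm{Reg}\le C\sigma^2\rho\big(Q\log(eN/Q)\big).$$

Thus the worst-case regret is $o(Q\sigma^2)$ if and only if $P=o(Q^2)$. For the Lasso, the condition is $\log N=o(Q)$. For square designs the order is $\sigma^2\sqrt{Q\log Q}$, and the logarithm cannot be removed.

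For the Lasso, the remainder is much smaller whenever the best error on the path is small.

**Theorem 4.** *Let $D=\mathrm{Id}$ and $u\ge1$. For every $\Phi$ and $x_0$, with probability at least $1-e^{-u}$,*
$$\|\Phi\hat x-\mu_0\|\le\inf_x\|\Phi x-\mu_0\|+C\sigma\log(2Q)\,\big(\log(2NQ)+u\big).$$

## 4. Relation to Other Works

### 4.1. Local variations and degrees of freedom

The affine formula and the unbiasedness of $d(x)$ at fixed $\lambda$ are due to [1] and, for arbitrary minimizers, to Tibshirani and Taylor [2]. They were extended to partly smooth regularizers in [3]. Lemma 1 below collects known facts of this kind. Bellec and Zhang [5] bound the variances of SURE and of $d$, again at fixed $\lambda$.

### 4.2. Tuning by SURE

Guarantees over a continuum of parameters are classical for linear smoothers [6, 7] and for soft thresholding in an orthonormal basis [8]. Miolane and Montanari [9] prove uniform consistency of SURE for the Lasso, with an i.i.d. Gaussian design and $\lambda$ in a fixed compact interval. Tibshirani and Rosset [10] study the optimism created by tuning.

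The closest general results are the oracle inequalities of [5], for finitely many Lipschitz estimators, and of Barnhard [11], for continuous families under smoothness conditions. They do not cover the path of $\mathcal P_\lambda(y)$, which is an infinite family with discontinuous Jacobians. We know of no earlier bound over this path for arbitrary deterministic $\Phi$ and $D$.

### 4.3. Techniques

Lemma 2 is the Gaussian change of variables formula, as in Ramer [12]. McCoy and Tropp [13] use related Steiner formulas to prove concentration of face dimensions for cones. Chaining is standard. Our additional tools are a multiscale determinant inequality (Lemma 3) and a counting argument that replaces a net of parameters (Lemma 4).

The idea of misleading SURE with a small, rapidly oscillating perturbation appears in [5], for two candidates. Lemma 5 is a mixed-radix variant of the folding constructions of Ben-Tal and Nemirovski [14] and of the sawtooth approximation of the square [15, 16].

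## 5. Extremal Examples

We take $\sigma=1$. The examples imitate ridge regression by a piecewise linear penalty with a very fine mesh. Their prediction is almost linear in $y$, while $d$ oscillates rapidly in $\lambda$.

### 5.1. Blocks

Fix integers $n_1,\dots,n_k\ge2$, called *radices*, with product $n$. Let $t_{ij}=j/n_i$. A *block* of mass $\gamma$ has variables $\alpha_{ij}$, for $1\le i\le k$ and $0\le j\le n_i$, subject to
$$\sum_j\alpha_{ij}=\gamma\quad(i\le k),\qquad \sum_jt_{i+1,j}\,\alpha_{i+1,j}=\sum_{j\text{ odd}}\alpha_{ij}\quad(i<k).$$
Its output is $v=\sum_jt_{1j}\alpha_{1j}$, and its cost is
$$\sum_i(n_1\cdots n_{i-1})^{-2}\sum_j(1+t_{ij}^2-t_{ij})\,|\alpha_{ij}|.$$
Lemma 5 shows that the least cost is a parabola interpolated with $n$ pieces.

### 5.2. The two designs

Let $U$ be the power of two in $[8\sqrt Q,16\sqrt Q)$, and let $B=Q^6$. Take $m\le Q$ blocks with a common mass variable $\gamma$. Block $b$ has output $v_b$, and the product of its radices is $2U/\delta_b$, where $\delta_b\le Q^{-2}$ is a negative power of two.

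Let $\alpha$ collect $\gamma$ and all block variables, and write the constraints as $E\alpha=0$. Define
$$\Gamma\alpha=(B\gamma,z_1,\dots,z_m),\qquad z_b=U(2v_b-\gamma).$$
Let $\Omega$ be the positive diagonal matrix such that $\|\Omega\alpha\|_1$ equals $|\gamma|$ plus $2U^2$ times the total cost of the blocks. The map $(\Gamma,E)$ is onto, because each level of a block contributes two rows that are independent on the variables of that level.

- The *analysis design* is $\Phi=\Gamma\Xi$, $D^*=\Omega\Xi$, where the columns of $\Xi$ form a basis of $\operatorname{Ker}E$.
- The *Lasso design* is $\Phi=\binom{\Gamma}{TE}\Omega^{-1}$, with $T$ large.

The mean $\mu_0$ is $B$ on the first row, $1$ on each of the $m$ rows $z_b$, and $0$ on the constraint rows.

To both designs we append two decoupled scalar problems. The first has mean $\varrho$ and is soft-thresholded at $\lambda W$, with $W$ large. The second has mean $2Q$ and is soft-thresholded at $\lambda$. Finally, we pad with zero rows and zero atoms or columns, which changes neither SE nor differences of SURE.

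## 6. Conclusion

The worst-case cost of minimizing SURE over the whole path is determined, up to constants, by the dimensions of the problem. Our results concern the prediction risk under Gaussian noise of known variance. They do not treat the projection and estimation risks of [1], and we do not claim that the logarithms in Theorem 4 are optimal.

## Appendix A. Proofs

By scaling, we take $\sigma=1$. We repeatedly use the bound $\mathbb P(\|w\|>\sqrt Q+\sqrt{2s})\le e^{-s}$. When a bounded number of events are intersected, $u$ is tacitly replaced by $u+C$.

### A.1. Preparatory lemmata

The function $h(\mu)=\min\{\|D^*x\|_1:\Phi x=\mu\}$ is a seminorm on $\operatorname{Im}\Phi$. For $\lambda\ge0$, the point $f_\lambda(y)$ minimizes $\frac12\|y-\mu\|^2+\lambda h(\mu)$ over $\operatorname{Im}\Phi$, and it depends continuously on $\lambda$.

As a proximal map, $f_\lambda$ is the gradient of a convex function, and $2f_\lambda-\mathrm{Id}$ is 1-Lipschitz. Hence $f_\lambda$, $r_\lambda$ and $f_\lambda-f_{\lambda'}$ are 1-Lipschitz.

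For orthogonal projectors, $\operatorname{tr}\Pi\Pi'\le\min(\operatorname{tr}\Pi,\operatorname{tr}\Pi')$. Therefore
$$|\operatorname{tr}\Pi-\operatorname{tr}\Pi'|\le\|\Pi-\Pi'\|_F^2\le Q. \tag{2}$$

**Lemma 1.**

*(i) If $x$ solves $\mathcal P_\lambda(y)$, then $\Phi x=\Pi_xy-\lambda a_x$, where $a_x\in V_x$ depends only on $\operatorname{sign}(D^*x)$. Moreover $\lambda\|a_x\|\le\|r_\lambda(y)\|$.*

*(ii) For fixed $\lambda$ and almost every $y$, every minimizer $x$ satisfies $\Pi_x=\nabla f_\lambda(y)$.*

*(iii) $\|f_{\lambda'}(y)-f_\lambda(y)\|\le|1-\lambda'/\lambda|\,\|r_\lambda(y)\|$.*

*(iv) Let $F$ be $\kappa$-strongly convex, and let $g_\lambda$ minimize $F+\lambda h$ over $\operatorname{Im}\Phi$. For $0\le\lambda\le\lambda'$,*
$$F(g_{\lambda'})-F(g_\lambda)\ge\tfrac\kappa2\|g_{\lambda'}-g_\lambda\|^2.$$
*In particular, $\|r_\lambda(y)\|$ is nondecreasing in $\lambda$.*

*Proof.* (i) Differentiating the objective along $z\in\mathcal G_J$ gives
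$$\langle y-\Phi x,\Phi z\rangle=\lambda\langle\operatorname{sign}(D^*x),D^*z\rangle.$$
So $a_x=\Pi_x(y-\Phi x)/\lambda$ is determined by the sign vector. The formula follows since $\Phi x\in V_x$.

(ii) There are finitely many pieces. Two Lipschitz maps have the same Jacobian almost everywhere on the set where they agree.

(iii) Write $r=r_\lambda(y)$ and $r'=r_{\lambda'}(y)$. Monotonicity of $\partial h$ gives $\langle(\lambda'/\lambda)r-r',r'-r\rangle\ge0$. Hence $\|r-r'\|^2\le(1-\lambda'/\lambda)\langle r,r-r'\rangle$.

(iv) Adding the two optimality inequalities gives $h(g_{\lambda'})\le h(g_\lambda)$. Now apply strong convexity of $F+\lambda h$ at its minimizer. ∎

**Lemma 2.** *Let $g$ be Lipschitz, with $\mathrm{Id}+g$ injective. For every Borel set $\mathcal A$,*
$$\mathbb E\Big[1_{\mathcal A}(y)\,|\det(\mathrm{Id}+\nabla g(y))|\,e^{-\langle w,g(y)\rangle-\|g(y)\|^2/2}\Big]=\mathbb P\big(y\in(\mathrm{Id}+g)\mathcal A\big).$$
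*Consequently, if $g$ is 1-Lipschitz and $|t|\le1/2$, then*
$$\mathbb E\Big[1_{\mathcal A}\exp\Big(t\big(\operatorname{tr}\nabla g-\langle w,g\rangle\big)-t^2\big(\|\nabla g\|_F^2+\|g\|^2\big)\Big)\Big]\le\mathbb P\big(y\in(\mathrm{Id}+tg)\mathcal A\big). \tag{3}$$

*Proof.* The identity is the area formula. For (3), apply it to $tg$, and use $\log\det(\mathrm{Id}+X)\ge\operatorname{tr}X-\|X\|_F^2$ for matrices of operator norm at most $1/2$. ∎

**Lemma 3.** *Let $p(y)=\Pi y-b$, where $\Pi$ is an orthogonal projector. Let $f^0,\dots,f^K$ be maps such that each $2f^k-\mathrm{Id}$ is 1-Lipschitz and each $\nabla f^k$ is almost everywhere an orthogonal projector. Let $1=\tau_{-1}\le\tau_0\le\dots\le\tau_K$, and set $\zeta=\sum_k\tau_k\|f^k(y)-p(y)\|$. Then*
$$\mathbb E\exp\Big(\frac12\sum_{k=0}^K\log\frac{\tau_k}{\tau_{k-1}}\,\|\nabla f^k(y)-\Pi\|_F^2-\|w\|\zeta-\frac{\zeta^2}2\Big)\le1.$$

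*Proof.* Let $S=\mathrm{Id}-2\Pi$, which is an orthogonal matrix. We have
$$S(f^k-p)=\tfrac12\big(\mathrm{Id}+S(2f^k-\mathrm{Id})\big)+Sb,$$
so this map is monotone. The symmetric part of its Jacobian is $M_k=(\nabla f^k-\Pi)^2$, and $0\preceq M_k\preceq\mathrm{Id}$.

Set $g=\sum_k\tau_kS(f^k-p)$ and $X=\sum_k\tau_kM_k$. Then $\mathrm{Id}+g$ is injective and $\|g(y)\|\le\zeta$. Adding a skew-symmetric matrix to a positive definite one does not decrease its determinant. Hence
$$\log\det(\mathrm{Id}+\nabla g)\ge\log\det(\mathrm{Id}+X)=\int_1^\infty\operatorname{tr}\big[X(X+s)^{-1}\big]\frac{ds}s.$$
For $s\in[\tau_{k-1},\tau_k]$, the relation $X\succeq\tau_kM_k$ shows that the trace is at least $\frac12\operatorname{tr}M_k$. Since $\operatorname{tr}M_k=\|\nabla f^k-\Pi\|_F^2$, Lemma 2 concludes the proof. ∎

### A.2. Proof of Theorem 1

Choose $\delta=2^{-j}\in[\varepsilon,2\varepsilon)$, so that $Q,R\le2^j$. By Lemma 1(iii), both hypotheses imply $\|\Phi\bar x-\Phi x\|\le(R+1)\varepsilon$. Hence the residual of $\bar x$ has norm at most $2R$.

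Round the lengths of $\lambda a_x$ and $\bar\lambda a_{\bar x}$ down to multiples of $\delta$, obtaining vectors $b$ and $\bar b$. The affine maps $p=\Pi_x\cdot-\,b$ and $\bar p=\Pi_{\bar x}\cdot-\,\bar b$ satisfy $\|p(y)-\bar p(y)\|\le5R\delta$.

For given $j$ and dimensions $d,\bar d$, the pair $(p,\bar p)$ belongs to a deterministic set of size at most $e^{H_d+H_{\bar d}+Cj}$. Apply Lemma 3 to each pair in this set, with $K=0$, $f^0=\bar p$ and $\tau_0=\delta^{-1/4}$. Markov's inequality and a union bound over the pairs and over $j,d,\bar d$ give
$$\frac{j\log2}8\,\|\Pi_x-\Pi_{\bar x}\|_F^2\le H_d+H_{\bar d}+C(j+u)+\|w\|\zeta+\zeta^2/2.$$
For our pair, $\zeta\le5R\delta^{3/4}\lesssim Q^{-3}$, so the last two terms are $O(u)$. Together with (2), this proves the theorem. The argument uses only pieces, so it also covers $\bar\lambda=0$. ∎

### A.3. Chaining along the path

Let $L_0\ge c_0\mathcal L$, where $c_0$ is a large absolute constant. Set $L_k=2^kL_0$ and $\varepsilon_k=e^{-L_k}$, and fix $K\ge0$ with $2^K\le2Q$.

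**A deterministic tree.** Define
$$\Theta(\lambda)=\sum_{\text{pieces }(V,a)}\min(\lambda\|a\|,R)\le Re^H.$$
For almost every $s$, the path $s\mapsto f_s(y)$ has velocity $-a$, where $(V,a)$ is a piece with $s\|a\|\le\|r_s(y)\|$. By Lemma 1(iv),
$$\|f_\lambda(y)-f_{\lambda'}(y)\|\le\Theta(\lambda)-\Theta(\lambda')\quad\text{if }\lambda'\le\lambda\text{ and }\|r_\lambda(y)\|\le R. \tag{4}$$

The function $\Theta$ increases strictly on an interval $[0,\lambda_{\max}]$ and is constant afterwards. Bisect this interval repeatedly, halving the increment of $\Theta$ each time, down to the depth
$$\Delta=\lceil\log_2(Re^H/\varepsilon_K)\rceil\lesssim H+L_K.$$
The *nodes* are $0$ and the bisection points. If $\Theta\equiv0$, the only node is $0$. For a node $\nu\ne0$, let $I_\nu$ be the interval that it bisects. Taking $c_0$ large, we may assume that $\Delta,Q,R,\|w\|\le e^{L_0/20}$.

A node $\nu$ is *$(\eta,R')$-marked at $y$* if $\nu=0$, or if
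$$\|r_\nu(y)\|\le R'\quad\text{and}\quad\sup_{\lambda\in I_\nu}\|f_\lambda(y)-f_\nu(y)\|>\eta.$$

**The chain of a solution.** Let $x$ solve $\mathcal P_\lambda(y)$ with $\|r_\lambda(y)\|\le R$. By (4), replacing $\lambda$ with $\min(\lambda,\lambda_{\max})$ does not change the prediction.

Consider the left endpoints of the nested tree intervals that contain $\lambda$. For $0\le k\le K$, let $\lambda_k$ be the first of them such that
$$\|f_{\lambda_k}(y)-\Phi x\|\le\varepsilon_k.$$
It exists by (4). If $\lambda_k\ne0$, then $\lambda_k$ bisects the preceding interval. That interval contains $\lambda$, and its left endpoint fails the test. Hence $\lambda_k$ is $(\varepsilon_k/2,R)$-marked at $y$.

There may be exponentially many nodes. The next lemma shows that few of them are marked, even when $y$ moves with the node.

**Lemma 4.** *Let $\varphi$ be a constant map or one of the maps $f_{\lambda'}$. Fix $|t|\le1/8$ and $z\in\mathbb R^Q$. For $\lambda\ge0$, let $y_\lambda$ be the unique solution of*
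$$y_\lambda+t\big(f_\lambda(y_\lambda)-\varphi(y_\lambda)\big)=z.$$
*The number of nodes $\nu$ that are $(\eta,R')$-marked at $y_\nu$ is at most $1+\Delta(1+2R'^2/\eta^2)$.*

*Proof.* The map $Y=(\mathrm{Id}-t\varphi)^{-1}$ is $\frac87$-Lipschitz. It is a gradient, being the inverse of the gradient of a strongly convex function. Hence $g\mapsto g-Y(z-tg)$ is the gradient of a $\frac67$-strongly convex function $F$.

Put $g_\lambda=f_\lambda(y_\lambda)$. Then $y_\lambda=Y(z-tg_\lambda)$, and so $r_\lambda(y_\lambda)=-\nabla F(g_\lambda)$. It follows that $g_\lambda$ minimizes $F+\lambda h$ over $\operatorname{Im}\Phi$. We also have $\|y_\lambda-y_\nu\|\le\frac17\|g_\lambda-g_\nu\|$.

Suppose that $\nu\ne0$ is marked at $y_\nu$. For some $\lambda\in I_\nu$,
$$\eta<\|f_\lambda(y_\nu)-g_\nu\|\le\|y_\nu-y_\lambda\|+\|g_\lambda-g_\nu\|\le\tfrac87\|g_\lambda-g_\nu\|.$$
By Lemma 1(iv), the nondecreasing function $\lambda\mapsto F(g_\lambda)$ increases by at least $\frac{21}{64}\eta^2$ on $I_\nu$. Strong convexity also gives
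$$F(g_\nu)-\inf F\le\tfrac7{12}\|\nabla F(g_\nu)\|^2\le\tfrac7{12}R'^2.$$
Intervals of equal depth do not overlap. Applying the last bound to the largest marked node of a given depth shows that this depth has at most $1+2R'^2/\eta^2$ marked nodes. ∎

**Proposition 1.** *With probability at least $1-e^{-u}$, the following holds for every solution $x$ with $\|y-\Phi x\|\le R$. Let $m_k=\|\nabla f_{\lambda_k}(y)-\Pi_x\|_F^2$. For every $n\le K$,*
$$|Z(x)|\lesssim\sqrt{L_0\big(d(x)+\mathrm{SE}(x)\big)}+\sum_{k=0}^n\sqrt{L_km_k}+L_n+m_n. \tag{5}$$
*Moreover,*
$$\sum_{k=0}^KL_km_k\lesssim H+L_K. \tag{6}$$

*Proof.* For a node $\nu$, set $Z_\nu=\operatorname{tr}\nabla f_\nu(y)-\langle w,f_\nu(y)-\mu_0\rangle$.

*Increments.* Fix $k\ge1$ and $|t|\le1/8$. For nodes $\nu',\nu$, let $g=f_\nu-f_{\nu'}$. Let $\mathcal A_{\nu',\nu}$ be the set of points $y$ at which:

- $\nu'$ is $(\varepsilon_{k-1}/2,R)$-marked;
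- $\nu$ is $(\varepsilon_k/2,R)$-marked;
- $\|g(y)\|\le2\varepsilon_{k-1}$.

We claim that each $z$ belongs to at most $e^{6L_k}$ of the sets $(\mathrm{Id}+tg)\mathcal A_{\nu',\nu}$. If $z=y+tg(y)$ with $y\in\mathcal A_{\nu',\nu}$, then $\|z-y\|\le\varepsilon_{k-1}/4$. Hence $\nu'$ is $(\varepsilon_{k-1}/4,R+1)$-marked at $z$. Lemma 4 with $t=0$ leaves at most $e^{3L_k}$ choices for $\nu'$. For each of them, Lemma 4 with $\varphi=f_{\nu'}$ leaves at most $e^{3L_k}$ choices for $\nu$. This proves the claim.

Sum (3) over all pairs and apply Markov's inequality. Outside an event of probability $e^{-2L_k}$, every pair with $y\in\mathcal A_{\nu',\nu}$ satisfies
$$t(Z_\nu-Z_{\nu'})\le8L_k+t^2v,\qquad v=\|\nabla g(y)\|_F^2+\|g(y)\|^2.$$

For $k=0$, use $g=f_\nu-\mu_0$, the constant map $\varphi=\mu_0$, and the set on which $\nu$ is $(\varepsilon_0/2,R)$-marked. This gives the same bound for $tZ_\nu$.

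Take a union bound over $k$ and over $t=\pm2^{-i}$ with $3\le i\le L_0$. Along every chain, $v\le e^{L_0}$. Optimizing over these values of $t$ therefore bounds each increment by $C(\sqrt{L_kv}+L_k)$.

For $k=0$ we have $v\lesssim d(x)+\mathrm{SE}(x)+m_0+1$, and for $k\ge1$ we have $v\lesssim m_k+m_{k-1}+1$. Finally, $|Z(x)-Z_{\lambda_n}|\le m_n+1$ by (2). Summing proves (5).

*The multiscale bound.* Let $p=\Pi_x\cdot-\,b$, where $b$ is obtained by rounding the length of $\lambda a_x$ down to a multiple of $\varepsilon_K$. A chain is specified by one leaf of the tree and $K+1$ depths. So the number of possible tuples $(p,\lambda_0,\dots,\lambda_K)$ is at most
$$e^H(1+R/\varepsilon_K)\,2^\Delta(\Delta+1)^{K+1}\le e^{C(H+L_K)}.$$

Apply Lemma 3 to each tuple, with $f^k=f_{\lambda_k}$ and $\tau_k=\varepsilon_k^{-1/2}$, and take a union bound. For the tuple attached to $x$,
$$\zeta\le2\sum_k\varepsilon_k^{1/2}\le4e^{-L_0/2},$$
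so $\|w\|\zeta+\zeta^2/2\le1$. Since $\log(\tau_k/\tau_{k-1})\ge L_k/4$, we obtain (6). ∎

### A.4. Proof of Theorem 2

Take $L_0=c_0\mathcal L$. If $H\ge Q^2$, apply (5) with $n=K=0$ and $m_0\le Q$.

Otherwise, let $K$ be the least integer with $L_K\ge\sqrt H$, and apply (5) with $n=K$. We have $L_K\le L_0+2\sqrt H$, and (6) gives $m_K\lesssim\sqrt H$. It remains to bound $\sum_k\sqrt{L_km_k}$.

If $K=0$, then (6) bounds this sum by $C\sqrt{H+L_0}$. If $K\ge1$, then $L_K<2\sqrt H$, and we split the sum in two.

- The indices with $L_k\le H/Q$ contribute $O(\sqrt H)$, because $m_k\le Q$.
- The other indices number $O\big(\log(e\min\{H,Q^2/H\})\big)$. By Cauchy–Schwarz and (6), they contribute $O(\rho(H))$. ∎

### A.5. Proof of the upper bounds in Theorem 3

Comparing $\hat x$ with solutions for $\lambda\to0$ gives $\|y-\Phi\hat x\|^2\le\|w\|^2+2Q+1$. Consequently, every solution $x$ with $\mathrm{SE}(x)\le\mathrm{SE}(\hat x)$ satisfies
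$$\mathrm{SE}(x)+\|y-\Phi x\|^2\lesssim\|w\|^2+Q. \tag{7}$$
By (1), it also satisfies
$$\mathrm{SE}(\hat x)-\mathrm{SE}(x)\le1+2|Z(\hat x)|+2|Z(x)|. \tag{8}$$

If $H\ge Q^2$, then (7) gives $\mathrm{Reg}\lesssim Q$. Otherwise, apply Theorem 2 with $u=\log Q$ and $R=C\sqrt Q$, on the event $\|w\|\le2\sqrt Q$. The right side of (8) is then $O(\rho(H)+\sqrt{Q\log Q})$.

The exceptional event has probability $O(1/Q)$. By (7) and Cauchy–Schwarz, it contributes $O(\sqrt Q)$ to the regret. The bounds on $H$ from Section 2 finish the proof, since $\rho(Q)=\sqrt{Q\log(eQ)}$. ∎

### A.6. Proof of Theorem 4

Let $q=\log(2Q)$, $L=\log(2NQ)+u$ and $R=C\sqrt{Q+u}$. Since $H\lesssim Q\log(3N)$, we may apply Proposition 1 with $L_0=c_1L$, for a large constant $c_1$, and with $K=\lfloor\log_2(2Q)\rfloor$.

Let $x$ be a solution with residual norm at most $R$, and write $d=d(x)$ and $\ell=\mathrm{SE}(x)$. Theorem 1, Lemma 1(ii) and (2) give
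$$m_k\le C\Big(1+\frac{(2d+m_k)\log(3N)+u}{L_k}\Big).$$
For $c_1$ large, this implies $m_k\lesssim1+dL/L_k$. Apply (5) with the least $n$ such that $L_n\ge\sqrt{dL}$. We obtain
$$|Z(x)|\lesssim q\sqrt{dL}+\sqrt{L\ell}+L. \tag{9}$$

The vector $\Phi x-\mu_0$ lies in $V_x+\mathbb R\mu_0$, and there are at most $(3N)^d$ spaces $V_x$ of dimension $d$. The chi-square tail bound and a union bound therefore give, simultaneously for all solutions,
$$|\langle w,\Phi x-\mu_0\rangle|\lesssim\sqrt{(d+1)L\ell}.$$
Since $d=Z(x)+\langle w,\Phi x-\mu_0\rangle$, it follows from (9) that $d\lesssim q^2L+L\ell$. Substituting back into (9) gives $|Z(x)|\lesssim q^2L+qL\sqrt\ell$.

Write $\hat\ell=\mathrm{SE}(\hat x)$. By (7) and (8), every solution with $\ell\le\hat\ell$ satisfies
$$\hat\ell-\ell\lesssim q^2L+qL\sqrt{\hat\ell}.$$
If $\sqrt{\hat\ell}\le qL$, the theorem is immediate. Otherwise, divide by $\sqrt{\hat\ell}+\sqrt\ell$. ∎

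### A.7. Proof of the lower bounds in Theorem 3

Let $q_n$ be the piecewise linear interpolant of $t^2-t$ at the points $j/n$ of $[0,1]$.

**Lemma 5.** *For $\gamma>0$ and $0\le v\le\gamma$, the least cost of a block with mass $\gamma$ and output $v$ is $\gamma(s+q_n(v/\gamma))$, where $s=\sum_i(n_1\cdots n_{i-1})^{-2}\in[1,4/3]$.*

*Proof.* By homogeneity, take $\gamma=1$. Write $n=n_1n'$, and let $\psi$ be the piecewise linear function with $\psi(j/n_1)=j\bmod2$. We have $t^2-t=q_{n_1}(t)+n_1^{-2}(\psi(t)^2-\psi(t))$, and hence
$$q_n=q_{n_1}+n_1^{-2}\,q_{n'}\circ\psi.$$
Place the first-level mass on the two grid points adjacent to $v$. This costs $1+q_{n_1}(v)$ and passes the value $\psi(v)$ to the next level. The upper bound follows by induction on $k$.

For the lower bound, we show by induction that the cost is at least $s+l(v)$, for every affine piece $l$ of $q_n$ and every real output $v$. For an empty block this is trivial, since $q_1=0$.

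On the cell of $l$, we have $l=q_{n_1}+n_1^{-2}\,l'\circ\psi$ for a piece $l'$ of $q_{n'}$. The right side is convex on $[0,1]$: its second differences on the grid $\mathbb Z/n_1$ are $2n_1^{-2}(1\pm\text{slope of }l')\ge0$. It therefore dominates $l$ on $[0,1]$.

We also have $l\ge-1$ and $l'\le0$ on $[0,1]$. Consequently,
$$0\le1+l(t_{1j})-n_1^{-2}\,l'(j\bmod2)\le1+t_{1j}^2-t_{1j}.$$
Multiply the middle term by $\alpha_{1j}$ and sum over $j$. This shows that the first level costs at least $1+l(v)-n_1^{-2}l'(v')$, where $v'=\sum_{j\text{ odd}}\alpha_{1j}$. By induction, the other levels cost at least $s-1+n_1^{-2}l'(v')$. ∎

Write $|t|_{\mathbb Z}$ for the distance from $t$ to $\mathbb Z$, and let $\chi(t)=1_{\{|t|_{\mathbb Z}>1/4\}}$. Set $\xi_0=\frac12-2Q^{-2}$.

**Lemma 6.** *There are an absolute power of two $\beta$ and a constant $c_2>0$ with the following property for large $Q$. Let $y_1,\dots,y_m$ be independent $\mathcal N(1,1)$ variables, with $m\le Q$. Split them into groups of sizes $m_i\ge1$, indexed by integers $i\ge Q^{1/7}$, and put $\delta_b=\beta^{-i}$ on group $i$. Let $G=c_2\sum_i\sqrt{m_i}$. With probability at least $1-m/G^2$, some $\xi\in[\xi_0,\xi_0+Q^{-2}]$ satisfies*
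$$\sum_b\chi(\xi y_b/\delta_b)\le m/2-G.$$

*Proof.* Let $\xi\in[\frac14,1]$ and $0\le s\le1$. Add to $y_1$ an independent variable that is uniform on $[0,\delta/\xi]$. This changes the law of $y_1$ by $O(\delta)$ in total variation, makes $\xi y_1/\delta$ uniform modulo one, and moves $sy_1$ by $O(\delta)$. Therefore
$$\mathbb E\chi(\xi y_1/\delta)=\tfrac12+O(\delta),$$
$$\mathbb P\big(\chi(\xi y_1/\delta)\ne\chi((\xi+s\delta)y_1/\delta)\big)=2\,\mathbb E|sy_1|_{\mathbb Z}+O(\delta).$$

Let $S_i(\xi)$ be the sum of $\chi(\xi y_b/\delta_b)-\frac12$ over group $i$. Its mean is $O(m_i\beta^{-i})=o(1)$. Comparing second and fourth moments, with $s=1$, gives
$$\mathbb E|S_i(\xi+\beta^{-i})-S_i(\xi)|\ge c_3\sqrt{m_i},$$
where $c_3>0$ does not depend on $\beta$. Second moments give
$$\mathbb E|S_i(\xi')-S_i(\xi)|\le C\sqrt{m_i/\beta}\quad\text{for }0\le\xi'-\xi\le2\beta^{-i-1}.$$

Start from $\xi_0$ and visit the groups in increasing order of $i$. At group $i$, add either $0$ or $\beta^{-i}$, whichever makes $S_i$ smaller. Call the final value $\xi^*$; it lies in $[\xi_0,\xi_0+Q^{-2}]$.

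Condition on all groups other than $i$. The two candidates at step $i$ are then fixed. Each leads to a fixed final value, which exceeds it by at most $2\beta^{-i-1}$. For $\beta$ large enough,
$$\mathbb ES_i(\xi^*)\le o(1)-\tfrac{c_3}2\sqrt{m_i}+2C\sqrt{m_i/\beta}\le-\tfrac{c_3}4\sqrt{m_i}.$$

Take $c_2=c_3/8$. The minimum of $\sum_iS_i$ over all possible values of $\xi^*$ has mean at most $-2G$. Changing one $y_b$ changes this minimum by at most one, so its variance is at most $m$ by the Efron–Stein inequality. Chebyshev's inequality concludes the proof. ∎

**First step: the parameters.** Let $H_*=\min(Q^2,P)$ in case (i), and $H_*=\min(Q^2,Q\log(eN/Q))$ in case (ii). Put $\Lambda=\log(eQ^2/H_*)\in[1,\log(eQ)]$. For a small absolute constant $\kappa$, set
$$i_1=\big\lfloor\kappa\sqrt{H_*/\Lambda}\big\rfloor,\qquad i_0=\lceil i_1e^{-\Lambda/3}\rceil,\qquad m_i=\lfloor i_1^2/i^2\rfloor\quad(i_0\le i\le i_1).$$
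For large $Q$, we have $i_0\ge Q^{1/7}$ and $\sum_{i=i_0}^{i_1}1/i\in[\Lambda/4,\Lambda]$. It follows that
$$m=\sum_im_i\le3\kappa Q,\qquad\sum_i i\,m_i\le\kappa^2H_*,\qquad\sum_i\sqrt{m_i}\ge\kappa\rho(H_*)/10.$$
In particular $G\ge c\rho(H_*)$, and so $G/\sqrt Q\to\infty$.

Use the construction of Section 5, with $m_i$ blocks of mesh $\beta^{-i}$ and with $\varrho^2=m/2+G$. For a block of group $i$, the product of the radices is $2U\beta^i\le2^{Ci}$.

In case (i), take all radices equal to $2$. This uses $m+3\le Q$ rows and at most $3+C\kappa^2H_*\le P$ atoms.

In case (ii), let $\bar n$ be the largest power of two not exceeding $\max(2,N/Q)$. Then $\log\bar n\ge cH_*/Q$. A block of group $i$ needs at most $1+Ci/\log\bar n$ radices, each at most $\bar n$. The total number of levels is thus at most $C\kappa Q$. For small $\kappa$, the design has at most $Q$ rows and at most $N$ columns.

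From now on, $O_{\mathbb P}(\sqrt Q)$ refers to $Q\to\infty$, uniformly in $H_*$. We work on the event $\|w\|\le2\sqrt Q$.

**Second step: the analysis path.** Ignore the two scalar problems for the moment. Let $p_b$ be the piecewise linear interpolant of $z^2/2$ on $\delta_b\mathbb Z$. By Lemma 5, when $\gamma>0$ and $|z_b|\le U\gamma$ for all $b$,
$$h(B\gamma,z)=h_0\gamma+\sum_b\gamma\,p_b(z_b/\gamma),\qquad h_0=h(B,0)\lesssim Q^2. \tag{10}$$

Let $\lambda\le Q$, and write $f_\lambda(y)=(B\gamma,z)$. The residual belongs to $\lambda\,\partial h(f_\lambda(y))$, so its first coordinate is at most $\lambda h_0/B$ in absolute value. Hence $\gamma=1+O(Q^{-5})$.

Put $\xi=1/(\gamma+\lambda)$ and $\theta=\gamma\xi$. Given $\gamma$, the minimizer in $z$ for the formula (10) satisfies $y_b-z_b\in\lambda\,\partial p_b(z_b/\gamma)$. This gives
$$|z_b-\theta y_b|\le\delta_b,\qquad z_b/\gamma\in\delta_b\mathbb Z\iff|\xi y_b/\delta_b|_{\mathbb Z}\le(1-\theta)/2. \tag{11}$$
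This point is interior to the region where (10) holds. By convexity, it is the true minimizer.

Let $x$ be a solution. The penalty is affine near $x$ along $\mathcal G_J$. Hence $h(f_\lambda+v)+h(f_\lambda-v)\le2h(f_\lambda)$ for small $v\in V_x$. By (10), each block with $z_b/\gamma\in\delta_b\mathbb Z$ then imposes an independent linear constraint on $V_x$. So $d(x)$ is at most one plus the number of other blocks.

As $\lambda$ runs over $[\frac12,2]$, the continuous function $\xi$ covers $[\xi_0,\xi_0+Q^{-2}]$. On this range, $\theta<\frac12$ and $\theta=\frac12+O(Q^{-2})$. Apply Lemma 6 and (11). With probability tending to one, some $\lambda^*\in[\frac12,2]$ satisfies
$$\theta=\tfrac12+O(Q^{-2}),\qquad d\le1+m/2-G. \tag{12}$$
Since $(1-\theta)/2>\frac14$ strictly, these properties persist near $\lambda^*$. So we may take $\lambda^*$ rational.

**Third step: transfer to the Lasso.** Let $n_c$ be the number of constraint rows, and let $y'$ be the data on them. In case (i), set $n_c=0$.

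The Lasso design induces the penalty $\tilde h(\mu,\mu'/T)$, where $\tilde h$ is a fixed norm with $\tilde h(\mu,0)=h(\mu)$. This differs from $h(\mu)$ by at most $\tilde h(0,\mu')/T$. By strong convexity, the Lasso prediction converges to $(f_\lambda(y),y')$ as $T\to\infty$, uniformly for bounded data and $\lambda\le Q$.

For fixed $\lambda$, integration by parts shows that the Jacobians $\Pi^T$ converge weakly to the Jacobian $\Pi$ of the limit. Both are orthogonal projectors, so
$$\|\Pi^T-\Pi\|_F^2=\langle\Pi^T-\Pi,\mathrm{Id}-2\Pi\rangle.$$
The right side has expectation tending to zero. By (2) and Lemma 1(ii), the Lasso dimension converges in probability to $d+n_c$.

Choose a finite set of rationals that contains a suitable $\lambda^*$ with probability $0.99$. Then fix $T$ large enough for two properties to hold:

- the predictions are within $1/Q$ of their limits for all $\lambda\le Q$;
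- with probability $0.99$, the dimensions equal their limits on this finite set.

**Fourth step: the selected parameter.** Restore the two scalar problems. Up to an additive constant, SURE equals $\mathcal C(x)=\|y-\Phi x\|^2+2d(x)$, computed on the $m+n_c+3$ nonzero rows. For $\lambda\ge Q/W$, the first scalar problem has fit zero. We compare three ranges of $\lambda$.

- At $\lambda^*$, (11) and (12) give
$$\mathcal C\le m/2+\varrho^2+2(n_c+m/2-G)+O_{\mathbb P}(\sqrt Q)=2m+2n_c-G+O_{\mathbb P}(\sqrt Q).$$
- For $\lambda\le Q/W$, the fit on the nonzero rows outside the first scalar problem tends to the data as $W\to\infty$. Almost surely, these data avoid the finitely many proper subspaces $V_x$ of that part of the design. Since $\Phi x\in V_x$, a large $W$ ensures with probability $0.99$ that $d\ge m+n_c+2$ throughout this range. Thus $\mathcal C\ge2m+2n_c$.
- For $\lambda\ge Q$, the second scalar problem gives $\mathcal C\ge Q^2$.

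Since $G/\sqrt Q\to\infty$, every SURE-tuned estimator has its parameter in $(Q/W,Q)$, with probability at least $0.9$ for large $Q$.

On this range, the first scalar problem contributes $\varrho^2$ to SE, and the constraint rows contribute $n_c+O_{\mathbb P}(\sqrt Q)$. By (11), the rows $z_b$ contribute at least
$$\min_{0\le\theta\le1}\sum_b(\theta y_b-1)^2-O(1)\ge m/2-O_{\mathbb P}(\sqrt Q).$$
Therefore $\mathrm{SE}(\hat x)\ge m+n_c+G-O_{\mathbb P}(\sqrt Q)$. On the other hand, letting $\lambda\to0$ gives $\inf_x\mathrm{SE}(x)\le m+n_c+O_{\mathbb P}(\sqrt Q)$.

For large $Q$, the difference is at least $G/2$ with probability at least $1/2$. It is always nonnegative, so $\mathrm{Reg}\ge G/4\ge c\rho(H_*)$. ∎
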